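\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\depth}{\operatorname{depth}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\hilb}[2]{\operatorname{Hilb}_{#1}(#2)}
\newcommand{\Tor}[4]{\operatorname{Tor}_{#1}^{#2}(#3,#4)}
\newcommand{\lra}{\longrightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\ul}{\underline}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[A Koszul test for moment maps]{A numerical Koszul test for the moment maps\\ of the classical Lie algebras}
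\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conca, Herbig, and Iyengar determined which standard representations of the classical Lie algebras have a moment map whose zero fibre has a Koszul coordinate algebra, and they found the dimension and depth in each case. We give a short, self-contained proof of their theorem. The two difficult cases, $\fsl_n$ and $\fsp_n$, are settled together by one negative coefficient in the inverse of a bigraded Hilbert series. No free resolution is computed.
\end{abstract}

\maketitle

\section{Introduction}
\label{se:intro}

A deficit that is invisible in a grand total can be plain to see once the account is itemized. The \emph{moment map} $\mu\colon V\times V^*\to\fg^*$ of a representation $V$ of a Lie algebra $\fg$ offers an example. Its components are bilinear forms in $S:=k[V\times V^*]$, so the algebra $S/(\mu)$ can be graded by the degrees in $V$ and in $V^*$ separately. The resulting Hilbert series can expose a failure of the Koszul property that the total degree conceals.

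With applications to deformation quantization in mind, Conca, Herbig, and Iyengar~\cite{CHI} asked when $S/(\mu)$ is Koszul. The purpose of this note is to give a simple proof of their main result, \cite[Theorem~1.1]{CHI}.

\begin{theorem}
\label{thm:main}
Let $k$ be a field, of characteristic different from two in case \textup{(4)}. The algebra $R=S/(\mu)$ attached to the standard representation of $\fg$ is
\begin{enumerate}[\quad\rm(1)]
\item Koszul, of dimension $n$ and depth $1$, if $\fg=\fgl_n$ and $n\ge1$;
\item Koszul, of dimension and depth $n+1$, if $\fg=\fso_n$ and $n\ge1$;
\item not Koszul, of dimension $n$ and depth $0$, if $\fg=\fsl_n$ and $n\ge2$;
\item not Koszul, of dimension $2n$ and depth $0$, if $\fg=\fsp_n$ and $n\ge1$.
\end{enumerate}
\end{theorem}

The bound $n\ge 2$ in (3), which in \cite{CHI} appears in the discussion after the theorem, cannot be dropped: $\fsl_1=0$ gives a polynomial ring.

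The substance of the theorem is that $R$ is not Koszul in cases (3) and (4). The proof in \cite{CHI} first determines the Betti table of $R$ over $S$; for $\fsl_n$ this uses a Lefschetz property of exterior algebras. It then appeals to matric Massey products for $\fsl_n$, and to a bound of Avramov, Conca, and Iyengar on the Betti numbers of Koszul algebras for $\fsp_n$.

Here all of that is replaced by the inversion of a power series modulo $t^2$. If $R$ is Koszul, the coefficients of $1/\hilb R{-s,-t}$ are Betti numbers. But in cases (3) and (4), with $m=\dim V$, the coefficient of $s^{2m+1}t$ equals $\dim\fg-m^2$, which is negative. The argument consists of Lemmas~\ref{le:test} and~\ref{le:socle}, and it does not depend on Section~\ref{se:gl}. For $\fsl_n$ it works over every field, whereas \cite[Section~5]{CHI} assumes that the characteristic is zero or exceeds $(n+1)/2$. It does not recover the finer results of \cite{CHI}, namely the Betti tables and the position of the first nonlinear syzygy of $k$.

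The positivity test is classical in its singly graded form; see \cite[Section~1]{Co}. That form is not enough here, as Remark~\ref{re:single} shows. The closest relative of Lemma~\ref{le:test} known to us is a result of Blum~\cite{Bl}, discussed in Remark~\ref{re:blum}. The content of Lemma~\ref{le:socle} is already in \cite{CHI}; a change of coordinates reduces the case analysis given there for $\fsp_n$ to one line. Parts (1) and (2) go back to Fr\"oberg~\cite{Fr} and to Eagon and Northcott~\cite{EN}. We prove them in Section~\ref{se:gl} by the colon ideal method of Herzog, Hibi, and Restuccia~\cite{HHR}. Thus the whole proof uses only basic facts about minimal resolutions, depth, and dimension, as found in \cite{BH}.

\section{Moment maps}
\label{se:moment-maps}

\subsection{Coordinates and grading}
Let $\fg\subseteq\fgl_m$ be a Lie algebra of matrices, acting on $V=k^m$. Write $\ul q=q_1,\dots,q_m$ for the coordinates on $V$ and $\ul p=p_1,\dots,p_m$ for the dual coordinates on $V^*$, so that $S=k[\ul p,\ul q]$. The ideal $(\mu)$ is generated by the forms
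\[
\mu_\xi:=\sum_{i,j}\xi_{ij}\,p_iq_j\qquad\text{for $\xi\in\fg$.}
\]
Assign degree $(1,0)$ to each $p_i$ and degree $(0,1)$ to each $q_i$. Since $\xi\mapsto\mu_\xi$ embeds $\fg$ in $S_{1,1}$, the algebra $R:=S/(\mu)$ is bigraded and satisfies
\begin{equation}
\label{eq:low}
\bigoplus_{a\ge0}R_{a,0}=k[\ul p]\qquad\text{and}\qquad \rank_kR_{1,1}=m^2-\dim\fg\,.
\end{equation}

\subsection{Standard representations of $\fgl_n$, $\fso_n$, and $\fsl_n$}
\label{mm:linear}
Here $m=n$. In terms of the matrix units $E_{ij}$, the Lie algebra $\fso_n$ is spanned by the $E_{ij}-E_{ji}$, and $\fsl_n$ by the $E_{ij}$ and $E_{ii}-E_{jj}$ with $i\ne j$. Hence $R$ is defined by the relations
\begin{alignat*}{3}
&\fgl_n:&\qquad &p_iq_j=0 &\qquad&\text{for all $i,j$;}\\
&\fso_n:& &p_iq_j=p_jq_i & &\text{for all $i,j$;}\\
&\fsl_n:& &p_iq_j=0\ \text{ and }\ p_iq_i=p_jq_j & &\text{for all $i\ne j$.}
\end{alignat*}

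\subsection{Standard representation of $\fsp_n$}
\label{mm:sp}
Here $m=2n$, the characteristic is not two, and $\fsp_n$ is defined by the equation $\xi^{\mathsf T}J+J\xi=0$, where
$J=\left[\begin{smallmatrix}0&I_n\\-I_n&0\end{smallmatrix}\right]$.
Writing $\xi=\sigma J$ turns this equation into $\sigma^{\mathsf T}=\sigma$. With $\ul p$ and $\ul q$ read as columns, one has $\mu_\xi=\ul p^{\mathsf T}\sigma\,(J\ul q)$. We take the entries of $J\ul q$ as new variables, again called $q_1,\dots,q_{2n}$; this respects the bigrading. As the $E_{ij}+E_{ji}$ span the symmetric matrices, $R$ is now defined by the relations
\[
\fsp_n:\qquad p_iq_j=-p_jq_i\qquad\text{for all $i,j$, including $i=j$.}
\]

\section{Koszul algebras}
\label{se:koszul}

This section contains one criterion for disproving the Koszul property and one for proving it.

\subsection{Conventions}
A \emph{standard graded} algebra is a quotient of a polynomial ring over $k$, in finitely many variables of degree one, by a proper homogeneous ideal. Such an algebra $R$ is \emph{Koszul} if $\Tor iRkk_j=0$ whenever $j\ne i$. We call $R$ \emph{standard bigraded} if each variable has degree $(1,0)$ or $(0,1)$ and the ideal is bihomogeneous. The Koszul property then refers to the total degree, and we put
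\[
\hilb R{s,t}:=\sum_{a,b\ge0}\rank_k(R_{a,b})\,s^at^b\,.
\]
Depth is always taken at the homogeneous maximal ideal.

\begin{lemma}
\label{le:test}
Let $R$ be a standard bigraded algebra in which $\bigoplus_aR_{a,0}$ is a polynomial ring in $m$ variables. If $R_{1,1}\ne0$ and $R_{2,1}=0$, then $R$ is not Koszul.
\end{lemma}

\begin{proof}
Suppose $R$ is Koszul. The $i$th module in the minimal bigraded free resolution of $k$ then has the form $\bigoplus_{a+b=i}R(-a,-b)^{\beta_{a,b}}$, with integers $\beta_{a,b}\ge0$. In each bidegree the resolution is a finite complex of finite dimensional vector spaces. Taking Euler characteristics gives $\hilb R{s,t}\cdot\sum\beta_{a,b}(-s)^a(-t)^b=1$, that is,
\[
\sum_{a,b}\beta_{a,b}\,s^at^b=\frac1{\hilb R{-s,-t}}\,.
\]
Put $r:=\rank_kR_{0,1}$ and $c:=\rank_kR_{1,1}$. Since $R_{a,1}=R_{a-2,0}R_{2,1}=0$ for $a\ge2$,
\[
\hilb R{-s,-t}\equiv(1+s)^{-m}-(r-cs)\,t \pmod{t^2}\,.
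\]
Inverting this series yields
\[
\sum_{a,b}\beta_{a,b}\,s^at^b\equiv(1+s)^m+(1+s)^{2m}(r-cs)\,t\pmod{t^2}\,.
\]
Therefore $\beta_{2m+1,1}=-c<0$, a contradiction.
\end{proof}

\begin{remark}
\label{re:blum}
When $R$ is defined by bilinear forms, it is the symmetric algebra of $M=\bigoplus_aR_{a,1}$ over the polynomial ring $\bigoplus_aR_{a,0}$. Blum~\cite[Corollary~3.1]{Bl} proved that if the symmetric algebra of a module generated in one degree is Koszul, then the module has a linear resolution. Under the hypotheses of Lemma~\ref{le:test}, the module $M$ has finite length and occupies two degrees, so its resolution is not linear. For such $R$ the lemma can thus also be deduced from Blum's result. The proof of that result uses algebra retracts and regularity estimates, which the count above avoids.
\end{remark}

The next criterion is from \cite[Section~1]{HHR}; we include the usual proof.

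\begin{lemma}
\label{le:colon}
Let $R$ be a standard graded algebra and $X$ a basis of $R_1$. Suppose that for all $Y\subset X$ and $x\in X\setminus Y$ the ideal $(Y):x$ is generated by a subset of $X$. Then $R$ is Koszul.
\end{lemma}

\begin{proof}
We show that $\Tor iR{R/(Y)}k_j=0$ for all $Y\subseteq X$ and $j\ne i$; the case $Y=X$ is the assertion. Use induction on $i$ and, for fixed $i$, on the size of $Y$. The claim is clear if $i=0$ or $Y$ is empty. Otherwise pick $x\in Y$, set $Y':=Y\setminus\{x\}$, and write $(Y'):x=(Z)$ with $Z\subseteq X$. From
\[
0\lra \bigl(R/(Z)\bigr)(-1)\xra{\ x\ }R/(Y')\lra R/(Y)\lra0
\]
one obtains an exact sequence
\[
\Tor iR{R/(Y')}k_j\lra\Tor iR{R/(Y)}k_j\lra\Tor{i-1}R{R/(Z)}k_{j-1}\,.
\]
For $j\ne i$ its outer terms vanish by induction.
\end{proof}

\section{The general linear and special orthogonal cases}
\label{se:gl}

We prove parts (1) and (2) of Theorem~\ref{thm:main}, applying Lemma~\ref{le:colon} to the set of variables $X=\{\ul p,\ul q\}$. In both cases interchanging $\ul p$ and $\ul q$ is an automorphism of $R$.

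\begin{proposition}
\label{pr:gl}
If $\fg=\fgl_n$, then $R$ is Koszul, of dimension $n$ and depth $1$.
\end{proposition}

\begin{proof}
For $Y\subset X$, the ring $R/(Y)$ has a basis consisting of the monomials in $X\setminus Y$ that do not involve both a $p$ and a $q$. Multiplication by a variable $p_i\notin Y$ kills those that involve a $q$, and sends the others to distinct basis elements. So $(Y):p_i=(Y)+(\ul q)$. By symmetry and Lemma~\ref{le:colon}, the algebra $R$ is Koszul.

In $S$ one has $(\mu)=(\ul p)\cap(\ul q)$. Hence $\dim R=n$, and $p_1+q_1$, which lies in neither prime, is not a zero divisor on $R$. In $R/(p_1+q_1)$ the nonzero element $p_1=-q_1$ is killed by every variable. Thus $\depth R=1$.
\end{proof}

\begin{proposition}
\label{pr:so}
If $\fg=\fso_n$, then $R$ is Koszul, of dimension and depth $n+1$.
\end{proposition}

\begin{proof}
Map $S$ to the polynomial ring $T:=k[u,v,w_1,\dots,w_n]$ by $p_i\mapsto uw_i$ and $q_i\mapsto vw_i$. The kernel is spanned by differences of monomials with the same image. Two such monomials have the same multiset of indices and the same degree in $\ul p$, so they are connected by exchanges $p_iq_j\leftrightarrow p_jq_i$. The kernel is therefore $(\mu)$. This identifies $R$ with the subring of $T$ spanned by the monomials whose degree in $u,v$ equals their degree in $w_1,\dots,w_n$. In particular $R$ is a domain, and for monomials of $R$ divisibility in $R$ is the same as divisibility in $T$.

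Thus, for $x,y\in X$, the ideal $(y):x$ is spanned by the monomials of $R$ divisible in $T$ by $y/\gcd(x,y)$. For $j\ne i$ this gives
\begin{equation}
\label{eq:colons}
(p_i):q_j=(p_i)\,,\qquad (p_i):p_j=(p_i,q_i)\,,\qquad (p_i):q_i=(\ul p)\,,
\end{equation}
and likewise with $\ul p$ and $\ul q$ interchanged. A monomial lies in $(Y)$ exactly when some element of $Y$ divides it, so $(Y):x=\sum_{y\in Y}\bigl((y):x\bigr)$. By Lemma~\ref{le:colon}, the algebra $R$ is Koszul.

For the dimension and depth we use induction on $n$. If $n=1$, then $R=k[p_1,q_1]$. If $n\ge2$, the last equality in \eqref{eq:colons} gives an exact sequence
\[
0\lra \bigl(R/(\ul p)\bigr)(-1)\xra{\ q_1\ }R/(p_1)\lra R/(p_1,q_1)\lra0\,.
\]
Here $R/(\ul p)=k[\ul q]$, while $R/(p_1,q_1)$ is the algebra attached to $\fso_{n-1}$. Both have dimension and depth $n$, hence so does $R/(p_1)$. As $p_1$ is not a zero divisor, $R$ has dimension and depth $n+1$.
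\end{proof}

\section{The special linear and symplectic cases}
\label{se:slsp}

In this section $\fg$ is either $\fsl_n$, with $m=n\ge2$, or $\fsp_n$, with $m=2n\ge2$.

\begin{lemma}
\label{le:socle}
One has $R_{1,1}\ne0$ and $R_{2,1}=0=R_{1,2}$.
\end{lemma}

\begin{proof}
Since $\fg\ne\fgl_m$, the first claim follows from \eqref{eq:low}. The relations in \ref{mm:linear} and \ref{mm:sp} are preserved on interchanging $\ul p$ and $\ul q$, so it remains to show $R_{2,1}=0$.

For $\fsl_n$, the space $R_{1,1}$ is spanned by $z:=p_1q_1=\dots=p_nq_n$. Given $i$, choose $j\ne i$. Then $p_iz=p_j(p_iq_j)=0$.

For $\fsp_n$, three applications of the relations give, for all $i,j,l$,
\[
p_ip_jq_l=-p_ip_lq_j=p_jp_lq_i=-p_ip_jq_l\,.
\]
As $2$ is invertible in this case, $p_ip_jq_l=0$.
\end{proof}

The following result gives parts (3) and (4), and so completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}
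\label{pr:slsp}
The algebra $R$ is not Koszul, and it has dimension $m$ and depth $0$.
\end{proposition}

\begin{proof}
By \eqref{eq:low} and Lemma~\ref{le:socle}, Lemma~\ref{le:test} applies, so $R$ is not Koszul. Lemma~\ref{le:socle} also shows that $R_{1,1}$ is a nonzero ideal killed by every variable, so $\depth R=0$. This ideal has square zero, and the quotient of $R$ by it is $S/\bigl((\ul p)\cap(\ul q)\bigr)$. Hence $\dim R=m$.
\end{proof}

\begin{remark}
\label{re:single}
The negative coefficient can disappear when one sets $t=s$. For $\fsl_3$, Lemma~\ref{le:socle} gives $\hilb R{s,s}=2(1-s)^{-3}-1+s^2$, so
\[
\frac1{\hilb R{-s,-s}}=\frac{(1+s)^3}{D(s)}\,,\quad\text{where } D(s)=1-3s-2s^2+2s^3+3s^4+s^5\,.
\]
Write $1/D(s)=\sum a_js^j$, with $a_0=1$ and $a_j=0$ for $j<0$. For $j\ge1$ one has
\[
a_j-2a_{j-1}=(a_{j-1}-3a_{j-4}-a_{j-5})+2(a_{j-2}-a_{j-3})\,,
\]
and induction gives $a_j\ge2a_{j-1}\ge0$ for all $j$. Thus every coefficient of $1/\hilb R{-s,-s}$ is positive, although $R$ is not Koszul.
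\end{remark}

\end{document}
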